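\documentclass[reqno,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\sO}{{\mathcal{O}}}
\newcommand{\abs}[1]{\lvert {#1} \rvert}
\newcommand{\norm}[1]{\lVert {#1} \rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title[Extension across codimension two CR singularities]{A short proof of the extension of CR functions across codimension two CR singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Extension of CR functions, CR singularity, Hartogs-Severi theorem}
\subjclass[2020]{32V40 (Primary), 32V25 (Secondary)}

\begin{document}

\begin{abstract}
Let $M \subset \C^{n+1}$, $n \geq 2$, be a real-analytic submanifold of real
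codimension two with a nondegenerate CR singularity.  Lebl, Noell, and
Ravisankar proved that real-analytic CR functions on $M$ extend
holomorphically past the singularity.  We give a proof of about one page.
The implicit function theorem produces the Taylor coefficients of the
extension, with respect to one variable, on a punctured ball in $\C^n$.
Hartogs' theorem fills in the puncture, and the maximum principle gives
convergence.  Neither flatness nor a study of quadric models is needed.
We also recover the global theorem for domains in $\C^n \times \R$.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

Let $\Omega \subset \C^n \times \R$, $n \geq 2$, be a bounded domain with
connected real-analytic boundary.  Which real-analytic functions on
$\partial \Omega$ are restrictions of functions holomorphic near
$\overline{\Omega}$ in $\C^{n+1}$?  Such a function has to satisfy the CR
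equations at the CR points of $\partial\Omega$.  By a theorem of
Severi~\cite{Severi:31}, these equations suffice for a local extension at
those points.  By the Hartogs-Severi theorem \cite{Severi:32,Brown}, an
extension to a neighborhood of $\partial \Omega$ continues to a neighborhood
of $\overline{\Omega}$.  What remains is a local problem at the CR
singularities of $\partial \Omega$.

We recall the local setting.  Near a CR singular point, a real-analytic
submanifold $M \subset \C^{n+1}$ of real codimension two is a graph
\begin{equation} \label{eq:M}
w = \rho(z,\bar{z}), \qquad \rho(0) = 0, \quad d\rho(0) = 0,
\end{equation}
in holomorphic coordinates $(z,w) \in \C^n \times \C$.  The singularity is
\emph{nondegenerate} if the matrix $[\rho_{z_j \bar{z}_k}(0)]$ is invertible,
and $M$ is \emph{holomorphically flat} if the coordinates can be chosen to
make $\rho$ real-valued.  We denote the set of CR points by $M_{CR}$.
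The study of these submanifolds began with Bishop~\cite{Bishop}; see
Gong-Stolovitch~\cite{GS} for a survey.  Harris~\cite{Harris} gave a
criterion for an individual function to extend, and
Lebl-Minor-Shroff-Son-Zhang~\cite{LMSSZ} found a class of CR singular
submanifolds on which some CR functions do not extend.

The following is the main theorem of Lebl-Noell-Ravisankar
\cite[Theorem 1.1]{LNR1}.  It is stated there for holomorphically flat $M$,
a hypothesis that the same authors removed in \cite{LNR2}.

\begin{thm} \label{thm:local}
Let $M \subset \C^{n+1}$, $n \geq 2$, be a real-analytic submanifold of real
codimension two with a nondegenerate CR singularity at $0$.
If $f \in C^\omega(M)$ is CR on $M_{CR}$, then there are a neighborhood $U$
of $0$ in $\C^{n+1}$ and $F \in \sO(U)$ with $F = f$ on $M \cap U$.
\end{thm}

The proof in \cite{LNR1} first treats polynomials on the quadric model of
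$M$.  This step uses Coffman's normal forms \cite{Coffman}, with analytic
discs in some cases and a dimension count in the others.  The result is a
formal extension, whose convergence is proved by slicing, with the help of a
theorem of Moser~\cite{Moser} and a Baire category argument.  The proof in
\cite{LNR2} also passes through polynomials on quadrics, handled by a case
analysis involving Weierstrass division and ordinary differential equations.

Our purpose is to give a direct proof.  Replace $\bar{z}$ by an independent
variable $\zeta$, and arrange that $\rho(z,0) = 0$.  Nondegeneracy says that
the points $(z,0)$ with $z \neq 0$ small are regular points of the map
$\Phi(z,\zeta) = \bigl(z,\rho(z,\zeta)\bigr)$.  Near them the CR equations
give $f = \sum c_k(z) \rho^k$.  The coefficients $c_k$ are thus holomorphic
on a punctured ball in $\C^n$, and they extend to its center with the same
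bounds.  The extension is $F = \sum c_k(z) w^k$.

There is a closely related result in singularity theory.  By a theorem of
Malgrange~\cite{Malgrange} (see also Moussu-Tougeron~\cite{MT}, and
\cite[Theorem 1.7]{CS} for this formulation), if
$dg_1 \wedge \cdots \wedge dg_p$ vanishes only in codimension at least two,
then every holomorphic germ $h$ with
$dh \wedge dg_1 \wedge \cdots \wedge dg_p = 0$ is a holomorphic function of
$g_1,\ldots,g_p$.  Applied to $\Phi$, it would also yield
Theorem~\ref{thm:local}, as well as Proposition~\ref{prop:degenerate} below.
We do not use it.  The case at hand is elementary because the slice
$\zeta = 0$ passes through the origin and otherwise avoids the critical set
of $\Phi$.  Complexification and the removal of singularities in codimension
two are standard devices; our contribution is the short argument obtained by
applying them along this slice.

The local theorem gives the global one, which is
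\cite[Theorem 1.2]{LNR1}.

\begin{thm} \label{thm:global}
Let $\Omega \subset \C^n \times \R$, $n \geq 2$, be a bounded domain whose
boundary is connected and real-analytic, and has only nondegenerate CR
singularities.  If $f \in C^\omega(\partial \Omega)$ is CR on
$(\partial \Omega)_{CR}$, then $f$ is the restriction of a function
holomorphic on a neighborhood of $\overline{\Omega}$ in $\C^{n+1}$.
\end{thm}

The paper is organized as follows.  Sections \ref{section:regular} and
\ref{section:local} contain the entire proof of Theorem~\ref{thm:local}.
In section \ref{section:degenerate} we adapt it to a class of degenerate
singularities that includes those of \cite{LNR2}.  In section
\ref{section:hartogsseveri} we deduce Theorem~\ref{thm:global}, and to keep
the paper self-contained we include a proof of the Hartogs-Severi theorem.

\section{Extending at the regular points} \label{section:regular}

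Let $M$ be given by \eqref{eq:M}, and let $f \in C^\omega(M)$ be CR on
$M_{CR}$.  We use $z$ as a coordinate on $M$.  The CR vectors are the complex
tangent vectors that annihilate $z_1,\ldots,z_n$ and $w$, that is, the vectors
$\sum v_j \, \partial/\partial \bar{z}_j$ with
$\sum v_j \rho_{\bar{z}_j} = 0$.  Hence the points where
$\bar{\partial} \rho \neq 0$ are CR points, and there
$\rho_{\bar{z}_j} f_{\bar{z}_k} = \rho_{\bar{z}_k} f_{\bar{z}_j}$.
At all other points this equation is trivial.  Writing $\zeta$ for $\bar{z}$
in the power series of $\rho$ and $f$, we obtain holomorphic functions on
$B \times B$, for a ball $B \subset \C^n$ centered at $0$, such that
\begin{equation} \label{eq:CR}
\rho_{\zeta_j} f_{\zeta_k} = \rho_{\zeta_k} f_{\zeta_j},
\qquad 1 \leq j,k \leq n .
\end{equation}
After the holomorphic change of coordinates $w \mapsto w - \rho(z,0)$, which
does not affect the derivatives $\rho_{\zeta_j}$, we also have
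\begin{equation} \label{eq:normal}
\rho(z,0) = 0 .
\end{equation}
Write $\rho_\zeta = (\rho_{\zeta_1},\ldots,\rho_{\zeta_n})$ and
\begin{equation*}
G = \{ z \in B : \rho_\zeta(z,0) \neq 0 \} .
\end{equation*}

\begin{lemma} \label{lem:expansion}
Suppose $\rho, f \in \sO(B \times B)$ satisfy \eqref{eq:CR} and
\eqref{eq:normal}.  Then there are $c_0, c_1, \ldots \in \sO(G)$ with the
following properties.
\begin{enumerate}[(i)]
\item Near each point of $G \times \{0\}$,
\begin{equation} \label{eq:expansion}
f(z,\zeta) = \sum_{k=0}^\infty c_k(z) \, \rho(z,\zeta)^k .
\end{equation}
\item For each compact $K \subset G$ there is a $C > 0$ such that
$\abs{c_k} \leq C^{k+1}$ on $K$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a \in G$, say $\rho_{\zeta_1}(a,0) \neq 0$.  Then
$(z,\rho,\zeta_2,\ldots,\zeta_n)$ are holomorphic coordinates near $(a,0)$.
The last $n-1$ coordinate vector fields of this system are
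\begin{equation*}
\frac{\partial}{\partial \zeta_j}
- \frac{\rho_{\zeta_j}}{\rho_{\zeta_1}} \frac{\partial}{\partial \zeta_1},
\qquad j = 2,\ldots,n,
\end{equation*}
and they annihilate $f$ by \eqref{eq:CR}.  So near $(a,0)$, $f$ is a
holomorphic function of $z$ and $\rho$ alone.  Expanding in powers of $\rho$
gives \eqref{eq:expansion} with $c_k$ holomorphic near $a$, and the Cauchy
estimates give $\abs{c_k} \leq C_a^{k+1}$ on a neighborhood of $a$
independent of $k$.

For fixed $z \in G$, the function $\rho(z,\cdot)$ vanishes at $0$ and has
nonzero differential there, so it takes all small values in any neighborhood
of $0$.  Hence \eqref{eq:expansion} determines the numbers $c_k(z)$, and the
locally defined coefficients agree on overlaps.  This proves (i), and (ii)
follows by covering $K$ with finitely many of the neighborhoods.
\end{proof}

\section{Local extension} \label{section:local}

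\begin{proof}[Proof of Theorem~\ref{thm:local}]
By nondegeneracy, the map $z \mapsto \rho_\zeta(z,0)$, which vanishes at $0$,
has invertible derivative there.  After shrinking $B$ we therefore have
$G = B \setminus \{0\}$.  Since $n \geq 2$, Hartogs' theorem on isolated
singularities extends each $c_k$ from Lemma~\ref{lem:expansion}
holomorphically to $B$.

Let $D$ be a ball centered at $0$ with $\overline{D} \subset B$.  The
estimate $\abs{c_k} \leq C^{k+1}$ holds on $\partial D$ by part (ii) of the
lemma, and hence on $D$ by the maximum principle.  Thus
\begin{equation*}
F(z,w) = \sum_{k=0}^\infty c_k(z) \, w^k
\end{equation*}
is holomorphic on $D \times \{ \abs{w} < 1/C \}$.

By \eqref{eq:normal} there is a ball $D' \subset B$ centered at $0$ such that
$\abs{\rho} < 1/C$ on $D \times D'$.  The function
$F\bigl(z,\rho(z,\zeta)\bigr) - f(z,\zeta)$ is holomorphic on $D \times D'$.
By part (i) of the lemma it vanishes near $(a,0)$ for any $a \in D \cap G$,
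so it vanishes identically.  Setting $\zeta = \bar{z}$ gives $F = f$ on $M$
near the origin.
\end{proof}

The counterexamples noted in \cite{LNR1} show where the hypotheses enter.
For $n = 1$, $\rho = \abs{z}^2$, and $f = \bar{z}$, the coefficient
$c_1 = 1/z$ has a pole.  For $\rho = \norm{z}^4$ and $f = \norm{z}^2$, the
set $G$ is empty.

\section{Extending in the degenerate case} \label{section:degenerate}

The proof adapts to degenerate singularities once the slice $\zeta = 0$ is
tilted.  This section is not needed for Theorems \ref{thm:local} and
\ref{thm:global}.

\begin{prop} \label{prop:degenerate}
Let $M \subset \C^{n+1}$, $n \geq 2$, be given by \eqref{eq:M}, and suppose
that $\Sigma = \{ (z,\zeta) : \rho_\zeta(z,\zeta) = 0 \}$ has codimension at
least two in $\C^{2n}$ at the origin.  Then every $f \in C^\omega(M)$ that is
CR on $M_{CR}$ extends holomorphically to a neighborhood of $0$.
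\end{prop}

\begin{proof}
A generic complex $2$-plane $P$ through the origin of $\C^{2n}$ has $0$ as an
isolated point of $P \cap \Sigma$ (see \cite{Chirka}).  As $n \geq 2$, it
also lies in the graph $\zeta = Sz$ of some linear map $S$.  Replace $\rho$
and $f$ by $\rho(z,\zeta + Sz) - \rho(z,Sz)$ and $f(z,\zeta + Sz)$.
Then \eqref{eq:CR} and \eqref{eq:normal} hold, and it suffices to write the
new $f$ as a holomorphic function of $z$ and the new $\rho$.  After a linear
change of $z = (z',z'') \in \C^2 \times \C^{n-2}$, the analytic set
$B \setminus G$ meets the plane $z'' = 0$ in the isolated point $0$.

Shrinking $B$, we may therefore assume that $B \setminus G$ has codimension
at least two.  Holomorphic functions extend across such a set by Riemann's
second extension theorem, so each $c_k$ extends to $B$.  Choose $r > 0$ and
then $\epsilon > 0$ so small that
$D = \{ \norm{z'} < r, \ \norm{z''} < \epsilon \}$ has closure in $B$ and
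$K = \{ \norm{z'} = r, \ \norm{z''} \leq \epsilon \}$ lies in $G$.
The maximum principle in $z'$ carries the estimate $\abs{c_k} \leq C^{k+1}$
from $K$ to $D$.  The rest of the proof in section \ref{section:local}
applies unchanged.
\end{proof}

The rank condition of \cite[Theorem 1.1]{LNR2} says that two of the
$\rho_{\zeta_j}$ have independent differentials at $0$, so that theorem is a
special case.  The proposition also covers
$w = \bar{z}_1 z_2 + \bar{z}_2^3$, which violates the rank condition and is
treated in \cite{LNR2} by a separate computation.

\section{Hartogs-Severi} \label{section:hartogsseveri}

We use a standard gluing fact.  Suppose a holomorphic germ is given at each
point of a compact set $Y \subset \C^{n+1}$, and each germ induces the given
ones at all nearby points of $Y$.  Then the germs come from a single function
holomorphic near $Y$.  Indeed, by compactness there is a $\delta > 0$ such
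that the germ at any $p \in Y$ has a representative on the ball of radius
$2\delta$ about $p$ that induces the given germs at all points of $Y$ in that
ball.  These representatives agree on the overlaps of the balls of radius
$\delta$.

The next lemma is the theorem of Severi~\cite{Severi:32} and
Brown~\cite{Brown}.  The proof combines the cutoff method of
Ehrenpreis~\cite{Ehrenpreis} with the observation, used in \cite{LNR1} for
contours, that one choice serves for all nearby slices.

\begin{lemma} \label{lem:HS}
Let $\Omega \subset \C^n \times \R$ be a bounded domain with connected
boundary, and let $f$ be holomorphic on an open set $V \subset \C^{n+1}$
containing $\partial \Omega$.  Then there is a function $F$, holomorphic near
$\overline{\Omega}$ in $\C^{n+1}$, with $F = f$ on $\partial \Omega$.
\end{lemma}

\begin{proof}
Write points as $(\tau,s)$, where $\tau = z_1$ and $s = (z_2,\ldots,z_n,w)$,
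and let $Y_s = \{ \tau : (\tau,s) \in Y \}$ for any set $Y$.  The set
$K = \overline{\Omega} \setminus V$ is a compact subset of $\Omega$.  For
$s \in \C^{n-1} \times \R$, call $\chi \in C_c^\infty(\C)$ a \emph{cutoff for
$s$} if its support lies in $\Omega_s$ and $\chi = 1$ near $K_s$.  By
compactness, $\chi$ is then a cutoff for all nearby points of
$\C^{n-1} \times \R$.  For $\tau \in \Omega_s \cup V_s$, put
\begin{equation} \label{eq:HS}
F(\tau,s) = \bigl(1-\chi(\tau)\bigr) f(\tau,s)
+ \frac{1}{\pi} \int_{\C}
\frac{\chi_{\bar{\xi}}(\xi) \, f(\xi,s)}{\tau - \xi} \, dA(\xi) ,
\end{equation}
where a product is taken to be zero wherever its first factor vanishes.
If $\widetilde{\chi}$ is another cutoff for $s$, then
$(\chi - \widetilde{\chi}) f(\cdot,s) \in C_c^\infty(\C)$, and the
Cauchy-Pompeiu formula for this function shows that $\chi$ and
$\widetilde{\chi}$ give the same $F$.

Near a point of $\overline{\Omega}$ we may thus keep $\chi$ fixed.  The right
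side of \eqref{eq:HS} is then defined and smooth on a neighborhood of the
point in $\C^{n+1}$.  It is holomorphic in $s$, and its $\bar{\tau}$
derivative is $-\chi_{\bar{\tau}} f + \chi_{\bar{\tau}} f = 0$.  These local
holomorphic extensions of $F$ are unique as germs, because $\C^n \times \R$
is a real hypersurface.  They glue to a holomorphic function $F$ near
$\overline{\Omega}$.

Let $p \in \partial \Omega$ be a point where $w$ attains its maximum on
$\overline{\Omega}$.  The slices of $K$ near $p$ are empty, so we may take
$\chi = 0$ there, and $F = f$ near $p$.  Since $\partial \Omega$ is
connected, the identity theorem gives $F = f$ near all of $\partial \Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
The function $w|_{\partial \Omega}$ is real-analytic and nonconstant, so its
critical set is nowhere dense.  Off this set $\partial \Omega$ is a generic
CR submanifold.  There $f$ extends locally by Severi's theorem
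\cite{Severi:31} that a real-analytic CR function on a real-analytic CR
submanifold is locally the restriction of a holomorphic function.  The
critical points are the CR singularities, and there $f$ extends locally by
Theorem~\ref{thm:local}.

A holomorphic function that vanishes on a generic submanifold vanishes near
it, and the generic points are dense in $\partial \Omega$.  So the local
extensions are unique as germs, and they glue to a holomorphic function near
$\partial \Omega$.  Lemma~\ref{lem:HS} finishes the proof.
\end{proof}

\end{document}
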